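\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\DeclareMathOperator{\HJ}{HJ}
\DeclareMathOperator{\Gr}{Graham}

\title{Graham's number is less than $10^{10^{870}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{gr}, Graham and Rothschild ask for the smallest $n$ such that every $2$-coloring of the complete graph on the vertices of the $n$-dimensional cube has a monochromatic $K_4$ on four coplanar points. Lavrov, Lee and Mackey proved that $n < 2\uparrow\uparrow\uparrow 6$, and Furukawa recently lowered this to $2\uparrow\uparrow 16$. We prove that $n \le 2^{2^{2891}}$, a bound which lies between $2\uparrow\uparrow 5$ and $2\uparrow\uparrow 6$. The proof is self-contained and uses no computer search.
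\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

We work in the cube $\{0,1\}^n \subset \R^n$. A \emph{$d$-dimensional subcube} is the image of an injection $\{0,1\}^d \to \{0,1\}^n$, each of whose coordinates is either a constant or a function of the form $x_j$ or $1-x_j$. An \emph{edge-coloring} of the cube assigns one of two colors, red or blue, to every pair of distinct points. We identify a subcube with $\{0,1\}^d$ by means of such an injection, so that an edge-coloring of $\{0,1\}^n$ induces one of $\{0,1\}^d$.

\subsubsection{Graham's number}

A \emph{planar $K_4$} consists of four coplanar points of the cube and the six edges between them. Every $2$-dimensional subcube gives a planar $K_4$. Following \cite{llm}, we write $\Gr(2)$ for the least $n$ for which a monochromatic planar $K_4$ appears in every edge-coloring of $\{0,1\}^n$. The name ``Graham's number'' was first attached to an upper bound on this quantity; as in the title of the preprint version of \cite{llm}, we use it for the quantity itself.

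Bounds on $\Gr(2)$ are usually written with Knuth's arrows. Here $2\uparrow\uparrow m$ is a tower of $m$ twos, while $2\uparrow\uparrow\uparrow 1=2$ and $2\uparrow\uparrow\uparrow (m+1) = 2\uparrow\uparrow(2\uparrow\uparrow\uparrow m)$.

\subsubsection{Edges as words}

A \emph{word} is a string over the alphabet $\{0,1,+,-\}$. We call $0$ and $1$ \emph{digits}, and $+$ and $-$ \emph{signs}. Given a word $w$, we form
\begin{itemize}
\item $w^0$, by replacing each $+$ with $0$ and each $-$ with $1$;
\item $w^1$, by replacing each $+$ with $1$ and each $-$ with $0$;
\item $\bar w$, by interchanging $+$ and $-$.
\end{itemize}
The map $w \mapsto (w^0,w^1)$ is a bijection between words of length $n$ and ordered pairs of points of $\{0,1\}^n$. The two points are distinct exactly when $w$ contains a sign, and in that case we call $w$ an \emph{edge}. An edge-coloring is thus a coloring $c$ of these words which satisfies $c(\bar w)=c(w)$.

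\subsubsection{Local colorings}

A coloring of words is \emph{right-local} if the color of a word never changes when digits after its last sign are replaced with other digits. If words with no signs are colored, we require them all to have the same color. \emph{Left-local} colorings are defined in the same way, using the digits before the first sign. An edge-coloring is \emph{local} if it is both left-local and right-local.

An edge-coloring in which parallel edges always have the same color is local. The converse is false: in a local coloring, the color of an edge may depend arbitrarily on the digits between its first and last signs.

\subsection{Previous results on $\Gr(2)$}

Graham and Rothschild \cite{gr} proved that $\Gr(2)$ is finite, and that it is at least $6$. The lower bound was raised to $11$ by Exoo \cite{exoo} and to $13$ by Barkley \cite{barkley}.

Lavrov, Lee and Mackey \cite{llm} bounded $\Gr(2)$ by a variant of the Hales-Jewett number. Using Shelah's estimates \cite{shelah}, they deduced that $\Gr(2) < 2\uparrow\uparrow\uparrow 6$, and Lipka \cite{lipka} refined this to $2\uparrow\uparrow\uparrow 5$. Furukawa \cite{furukawa} then used the Ramsey theorem for $12$-uniform hypergraphs to show that $\Gr(2) < 2\uparrow\uparrow 16$, the best bound we know of in the literature.

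All three arguments reduce the problem to colorings in which parallel edges have the same color. For these, a computer search in \cite{llm} shows that dimension $6$ suffices; the proof by hand in \cite{llm} needs dimension $2\uparrow\uparrow 18$.

\subsection{New results}

Our main result is the following.

\begin{thm}
\label{thm:main}
$\Gr(2) \le 2^{2^{2891}}$. In particular, $\Gr(2) < 10^{10^{870}} < 2\uparrow\uparrow 6$.
\end{thm}

The saving comes from never making all parallel edges agree. We pass only to a local coloring, which costs two exponentials however large the subcube is.

\begin{thm}
\label{thm:reduction}
If $d \ge 1$ and $n \ge 4^{4^d}$, then every edge-coloring of $\{0,1\}^n$ induces a local coloring on some $d$-dimensional subcube.
\end{thm}

The main new ingredient is that this weaker property is already enough.

\begin{thm}
\label{thm:local}
Every local edge-coloring of $\{0,1\}^{1445}$ contains a monochromatic planar $K_4$.
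\end{thm}

Several of our tools have appeared before. Theorem~\ref{thm:reduction} follows from two applications of a one-sided form of Shelah's insensitivity argument \cite{shelah}; Conlon \cite{conlon} used a one-sided argument of the same kind to bound the Hales-Jewett numbers for three letters. Bowties, and the use of red bowties to force blue edges, come from \cite{llm}. The counting of monochromatic pairs in Section~\ref{sec:bowties} is in the spirit of the work on squares in \cite{llm} and of Lavrov's bound on $\HJ(4,2)$ \cite{lavrov}.

We have not optimized the number $1445$. Doing so would not close the gap to the lower bound of $13$: to get below $2\uparrow\uparrow 5$ from Theorem~\ref{thm:reduction}, one would have to replace $1445$ with $7$.

\section{Bounds on $\Gr(2)$}

\subsection{Setup}

Let $b$ be an edge, and let $u$ and $v$ be arbitrary words, possibly empty. The \emph{bowtie} $B(u,b,v)$ is the set of four words
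$$B(u,b,v) = \{\, u b^0 v,\ u b^1 v,\ u b v,\ u \bar b v \,\}.$$

Suppose that a local edge-coloring is given, and that a shorter edge $b$ occupies a specified interval of coordinates. However we fill the other coordinates with digits, the resulting edge has the same color. We call this \emph{the color of $b$}. It may depend on the interval, which will always be clear from context.

\begin{lem}
\label{lem:force}
Consider a local edge-coloring with no monochromatic planar $K_4$. If $uv$ contains a sign, then the four edges of $B(u,b,v)$ do not all have the color of $b$.
\end{lem}

\begin{proof}
The points $u^0b^0v^0$, $u^0b^1v^0$, $u^1b^0v^1$ and $u^1b^1v^1$ form a $2$-dimensional subcube. Four of the edges between them are the members of $B(u,b,v)$. The other two are $u^0bv^0$ and $u^1bv^1$, and these have the color of $b$.
\end{proof}

\subsection{The reduction}

Any $d$ edges $p_1,\dots,p_d$, of any lengths, define a $d$-dimensional subcube
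$$(x_1,\dots,x_d) \mapsto p_1^{x_1} p_2^{x_2} \cdots p_d^{x_d}.$$
We call such a subcube \emph{ordered}. The image of a word of length $d$ is obtained by replacing its $j$-th letter with $p_j^0$, $p_j^1$, $p_j$ or $\bar p_j$, according as that letter is $0$, $1$, $+$ or $-$. Put $N(d) = 1+4+\dots+4^{d-1}$.

\begin{lem}
\label{lem:onesided}
Every edge-coloring of $\{0,1\}^{N(d)}$ induces a right-local coloring on some ordered $d$-dimensional subcube. The same holds with ``left-local'' in place of ``right-local''.
\end{lem}

\begin{proof}
Reversing the order of the coordinates exchanges the two statements, so we prove the first. Write the cube as $X_1 \times \dots \times X_d$, where $X_j = \{0,1\}^{4^{j-1}}$. Let $Y_j = X_{j+1} \times \dots \times X_d$, so that $Y_d$ consists of the empty word alone.

Starting from $D_0=Y_0$, we choose for $j=1,\dots,d$ an edge $p_j$ of $X_j$ and a set $D_j \subseteq Y_j$ such that:
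\begin{enumerate}
\item[(a)] $D_j$ has density at least $2^{1-4^j}$ in $Y_j$;
\item[(b)] $p_j^0y \in D_{j-1}$ and $p_j^1y \in D_{j-1}$ for every $y \in D_j$;
\item[(c)] if $w$ is the image under $p_1,\dots,p_j$ of a word of length $j$ ending in a sign, then $wy$ has the same color for all $y \in D_j$.
\end{enumerate}
Note that (a) also holds for $j=0$.

Suppose that $D_{j-1}$ has been chosen, and let $\delta$ be its density. By (a), we have $\delta \ge 2/|X_j|$. For $x \in X_j$, let $S_x = \{y \in Y_j : xy \in D_{j-1}\}$. By the Cauchy-Schwarz inequality, the average density of $S_x \cap S_{x'}$ over all $(x,x') \in X_j^2$ is at least $\delta^2$. The pairs with $x=x'$ contribute $\delta/|X_j| \le \delta^2/2$ to this average. Hence $S_x \cap S_{x'}$ has density at least $\delta^2/2$ for some $x \ne x'$. Let $p_j$ be the edge from $x$ to $x'$.

Since $wy$ and $\bar wy$ have the same color, in (c) we need only consider the $4^{j-1}$ words ending in $+$. Classify the points $y \in S_x \cap S_{x'}$ by the colors of the corresponding $4^{j-1}$ edges $wy$, and let $D_j$ be the largest class. Then (b) and (c) hold, and the density of $D_j$ is at least
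$$\tfrac12 \delta^2 \cdot 2^{-4^{j-1}} \ge 2^{1-3\cdot 4^{j-1}} \ge 2^{1-4^j}.$$

At the end of this process, $D_d$ is nonempty. By (b) and downward induction on $j$, every point $p_{j+1}^{x_{j+1}} \cdots p_d^{x_d}$ lies in $D_j$. Property (c) now says that the induced coloring is right-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Since $N(N(d)) < 4^{4^d}$, we may fix the surplus coordinates and assume that $n=N(N(d))$. By Lemma~\ref{lem:onesided}, there is an $N(d)$-dimensional subcube whose coloring is left-local. Inside it, the lemma gives an ordered $d$-dimensional subcube whose coloring is right-local.

This last coloring is still left-local. Indeed, take two edges of $\{0,1\}^d$ that differ only in the digits before their first sign. Because the subcube is ordered, their images in $\{0,1\}^{N(d)}$ also differ only in the digits before their first sign, and so they have the same color.
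\end{proof}

\subsection{The local case}

We need two lemmas. The first shows that monochromatic bowties are plentiful; its proof occupies Section~\ref{sec:bowties}. It is important that the distribution does not depend on the coloring.

\begin{lem}
\label{lem:bowtie}
There is a probability distribution on the bowties of words of length $170$ with the following property. For every right-local $2$-coloring $f$ of all words of length $170$, the random bowtie is monochromatic with probability at least $\frac1{25}$. (We do not assume that $f(\bar w)=f(w)$.)
\end{lem}

The second concerns \emph{sign words}: nonempty words which consist of signs only. We write $|\phi|$ for the length of $\phi$.

\begin{lem}
\label{lem:suffix}
Let $\F$ be a set of sign words of length at most $k$, and let $\mu = \sum_{\phi \in \F} 2^{-|\phi|}$. If $\mu(\mu-1) > 2(k-1)$, then there are sign words $a$, $b$ and $\phi$ such that
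$$\phi,\quad b\phi,\quad ab\phi,\quad a\bar b\phi$$
all belong to $\F$.
\end{lem}

\begin{proof}
Suppose that there are no such words. Choose a sign word of length $k$ uniformly at random, and let $\phi_j$ consist of its last $j$ letters. Let $Z$ be the number of $j \in \{1,\dots,k\}$ with $\phi_j \in \F$, so that $\E Z = \mu$.

Fix $i$ with $2 \le i \le k$. For $1 \le j<i$, write $\phi_i = a_j\phi_j$, and let $A_j$ be the event that $\phi_j \in \F$ and $\bar a_j \phi_j \in \F$. The pairs $(a_j,\phi_j)$ and $(\bar a_j,\phi_j)$ have the same distribution, so
$$\Pr[\phi_j \in \F \text{ and } \phi_i \in \F] = \Pr[A_j].$$

We claim that the events $A_1,\dots,A_{i-1}$ are disjoint. Suppose that $A_j$ and $A_{j'}$ both occur, where $j<j'$. Put $\phi=\phi_j$ and $a=\bar a_{j'}$, and write $\phi_{j'}=b\phi$. Then $a_j=a_{j'}b$, so $\bar a_j=a\bar b$. The event $A_j$ gives $\phi, a\bar b\phi \in \F$, and the event $A_{j'}$ gives $b\phi, ab\phi \in \F$. This is contrary to our assumption.

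Hence $\sum_{j<i} \Pr[\phi_j \in \F \text{ and } \phi_i \in \F] \le 1$. Summing over $i$ and using convexity, we get
$$\mu(\mu-1) \le \E[Z(Z-1)] \le 2(k-1),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $k=1275$, so that $1445=k+170$. Suppose that $c$ is a local edge-coloring of $\{0,1\}^{k+170}$ with no monochromatic planar $K_4$.

A \emph{frame} is a sign word of length at most $k$, placed so that its last letter is in coordinate $k$. If $\phi$ is a frame and $w$ is any word of length $170$, we regard $\phi w$ as an edge of the cube by adding zeros on the left. Each frame $\phi$ then defines a right-local coloring $w \mapsto c(\phi w)$ of all words of length $170$. For a bowtie $B$ of such words, write $\phi B = \{\phi w : w \in B\}$.

Choose a random frame $\phi$ by picking its length uniformly from $\{1,\dots,k\}$, and then picking its signs uniformly. Applying Lemma~\ref{lem:bowtie} to every frame and averaging, we find a single bowtie $B=B(u,z,v)$ such that
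\begin{equation}
\label{eq:popular}
\Pr[\phi B \text{ is monochromatic}] \ge \tfrac1{25}.
\end{equation}
By exchanging the colors if necessary, we may assume that $z$ is blue. Every frame contains a sign, so Lemma~\ref{lem:force} shows that
\begin{equation}
\label{eq:noblue}
\text{there is no frame $\phi$ for which $\phi B$ is entirely blue.}
\end{equation}
Let $\F$ be the set of frames $\phi$ for which $\phi B$ is entirely red. By \eqref{eq:popular} and \eqref{eq:noblue},
$$\mu := \sum_{\phi \in \F} 2^{-|\phi|} \ge \frac{k}{25} = 51.$$

We claim that for every sign word $a$,
\begin{equation}
\label{eq:return}
\text{if $\phi \in \F$ and $a\phi \in \F$, then $a$ is blue.}
\end{equation}
Here $a$ occupies the same coordinates as it does in the frame $a\phi$. To prove this, suppose that $a$ is red, and take any $w \in B$. The edges $a^0\phi w$ and $a^1\phi w$ have the color of $\phi w$ because $c$ is left-local, so they are red. The edge $a\phi w$ is red because $a\phi \in \F$. By Lemma~\ref{lem:force}, the fourth edge $\bar a\phi w$ of the bowtie $B(0\cdots0,a,\phi w)$ must be blue. This holds for all four words $w \in B$, so the frame $\bar a\phi$ violates \eqref{eq:noblue}. This proves the claim.

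Now $\mu(\mu-1) \ge 51 \cdot 50 = 2k$, so Lemma~\ref{lem:suffix} gives sign words $a$, $b$ and $\phi$ such that $\phi$, $b\phi$, $ab\phi$ and $a\bar b\phi$ lie in $\F$. Apply \eqref{eq:return} to the four pairs
$$(\phi,\ b\phi), \qquad (b\phi,\ ab\phi), \qquad (\phi,\ ab\phi), \qquad (\phi,\ a\bar b\phi).$$
We find that $b$, $a$, $ab$ and $a\bar b$ are all blue. The words $ab^0$ and $ab^1$ have the color of $a$, so they are blue as well. Thus all four edges of $B(0\cdots0\,a,\ b,\ 0\cdots0)$ have the color of $b$, which contradicts Lemma~\ref{lem:force}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n = 4^{4^{1445}} = 2^{2^{2891}}$, and take any edge-coloring of $\{0,1\}^n$. By Theorem~\ref{thm:reduction}, it is local on some $1445$-dimensional subcube. By Theorem~\ref{thm:local}, this subcube contains a monochromatic planar $K_4$. The map defining the subcube is affine and injective, so the four points remain distinct and coplanar in $\{0,1\}^n$.

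For the numerical estimates, $\log_{10}2<0.30103$ gives
$$\log_{10} n = 2^{2891}\log_{10}2 < 0.31 \cdot 10^{870.28} < 10^{870}.$$
Finally, $10^{10^{870}} < 2^{4\cdot 16^{870}} = 2^{2^{3482}} < 2^{2^{65536}} = 2\uparrow\uparrow 6$.
\end{proof}

\section{Monochromatic bowties}
\label{sec:bowties}

In this section we prove Lemma~\ref{lem:bowtie}. Let $f$ be a right-local coloring of the words of length $170$, with the colors now written as $1$ and $-1$. Shorter words are always completed by adding zeros on the right.

We use two elementary facts. First, if $\epsilon_1,\epsilon_2,\epsilon_3 \in \{\pm1\}$, then
\begin{equation}
\label{eq:triple}
\mathbf{1}[\epsilon_1=\epsilon_2=\epsilon_3] = \tfrac14(1+\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3).
\end{equation}
Second, if $\epsilon_1,\dots,\epsilon_m \in \{\pm1\}$ and $\ell,\ell'$ is a uniformly random pair of distinct indices, then
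\begin{equation}
\label{eq:pairs}
\E[\epsilon_\ell\epsilon_{\ell'}] = \frac{(\epsilon_1+\dots+\epsilon_m)^2-m}{m(m-1)} \ge
\begin{cases}
-1/(m-1) & \text{if $m$ is even,}\\
-1/m & \text{if $m$ is odd.}
\end{cases}
\end{equation}

Make the following choices uniformly and independently:
\begin{itemize}
\item edges $e_1,\dots,e_{24}$ of length $4$, that is, ordered pairs of distinct points of $\{0,1\}^4$;
\item signs $t_1,\dots,t_{74}$;
\item a pair $r<s$ from $\{0,1,\dots,24\}$;
\item a pair $i<j$ from $\{0,1,\dots,74\}$.
\end{itemize}
Define
$$u = e_1\cdots e_r, \qquad b = e_{r+1}\cdots e_s, \qquad x = (e_{s+1}\cdots e_{24})^0,$$
$$g = t_1\cdots t_i, \qquad h = t_{i+1}\cdots t_j, \qquad v = xgh.$$
The word $ubv$ has length at most $96+74=170$, and $b$, $h$ and $v$ are edges. Given $r,s,i,j$, the five words $u,b,x,g,h$ are independent, and the distribution of each is unchanged by interchanging $+$ and $-$. We may therefore put a bar on any of them without changing their joint distribution.

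We consider four random bowties:
\begin{align*}
B_1 &= B(u,\ b,\ v), & B_2 &= B(u,\ bv,\ 0\cdots0),\\
B_3 &= B(ub,\ v,\ 0\cdots0), & B_4 &= B(ubxg,\ h,\ 0\cdots0).
\end{align*}
Let $\beta_m$ be the probability that $B_m$ is monochromatic, and put
\begin{align*}
\sigma_2 &= \Pr[f(ubv)=f(u\bar b\bar v)],\\
\sigma_3 &= \Pr[f(ubv)=f(ub\bar v)],\\
\sigma_4 &= \Pr[f(ubxgh)=f(ubxg\bar h)].
\end{align*}
The next two lemmas show that if $\sigma_2+\sigma_3$ is large then one of $B_2,B_3,B_4$ is often monochromatic, and that if it is small then $B_1$ is.

\begin{lem}
\label{lem:end}
$\beta_2+\beta_3+2\beta_4 \ge \frac12(\sigma_2+\sigma_3) - \frac1{75}$.
\end{lem}

\begin{proof}
For $m \in \{2,3,4\}$, the bowtie $B_m$ has the form $B(w,a,0\cdots0)$, where $(w,a)$ and $(w,\bar a)$ have the same distribution and $\sigma_m=\Pr[f(wa)=f(w\bar a)]$. Since $f$ is right-local, $f(wa^0)=f(wa^1)=f(w)$. Hence $B_m$ is monochromatic exactly when $f(w)=f(wa)=f(w\bar a)$. Put
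$$\rho_m = \E[f(w)f(wa)] = \E[f(w)f(w\bar a)].$$
Since $\E[f(wa)f(w\bar a)]=2\sigma_m-1$, identity \eqref{eq:triple} gives
\begin{equation}
\label{eq:beta}
\beta_m = \tfrac12(\sigma_m+\rho_m).
\end{equation}

To bound $\rho_4$, fix every choice except the pair $i<j$. Then $f(ubxg)$ and $f(ubxgh)$ are a uniformly random pair among the $75$ numbers $f(ubx\,t_1\cdots t_\ell)$, $0 \le \ell \le 74$. By \eqref{eq:pairs}, $\rho_4 \ge -\frac1{75}$.

Next, let $w=u$ if $m=2$, and $w=ub$ if $m=3$. Replacing $h$ with $\bar h$ preserves the joint distribution and does not change $w$. Therefore
$$\rho_m = \E\left[ f(w) \cdot \frac{f(ubxgh)+f(ubxg\bar h)}{2} \right].$$
The fraction is $\pm1$ with probability $\sigma_4$, and is $0$ otherwise. So $\rho_2$ and $\rho_3$ are both at least $-\sigma_4$.

Substituting these bounds into \eqref{eq:beta}, we obtain
$$\beta_2+\beta_3+2\beta_4 \ge \tfrac12(\sigma_2-\sigma_4)+\tfrac12(\sigma_3-\sigma_4)+\left(\sigma_4-\tfrac1{75}\right),$$
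as required.
\end{proof}

\begin{lem}
\label{lem:middle}
$\beta_1 \ge \frac{16}{75} - \frac12(\sigma_2+\sigma_3)$.
\end{lem}

\begin{proof}
Write the four colors of $B_1$ as
$$q_0=f(ub^0v), \qquad q_1=f(ub^1v), \qquad q_+=f(ubv), \qquad q_-=f(u\bar bv).$$
We first estimate the correlations between $q_0$, $q_1$ and $q_+$.

Fix every choice except the pair $r<s$, and consider the $25$ numbers
$$f\big(e_1\cdots e_\ell\,(e_{\ell+1}\cdots e_{24})^0\,gh\big), \qquad 0 \le \ell \le 24.$$
Taking $\ell=r$ gives $q_0$, and taking $\ell=s$ gives $q_+$. By \eqref{eq:pairs}, $\E[q_0q_+] \ge -\frac1{25}$.

The joint distribution of $u,b,x,g,h$ is the same if $x$ is defined to be $(e_{s+1}\cdots e_{24})^1$ instead. Repeating the argument with the superscript $1$ in place of $0$ therefore gives $\E[q_1q_+] \ge -\frac1{25}$.

For the remaining pair, condition on $r$, $s$, $u$ and $v$, and generate $b$ as follows. For each $\ell$ with $r<\ell\le s$, independently choose a uniformly random bijection $\pi_\ell : \{1,\dots,16\} \to \{0,1\}^4$. Form the $16$ points
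$$y_p = \pi_{r+1}(p)\cdots\pi_s(p), \qquad 1 \le p \le 16.$$
Let $b$ be the edge from $y_p$ to $y_{p'}$, where $(p,p')$ is a uniformly random ordered pair of distinct indices. The pairs $(\pi_\ell(p),\pi_\ell(p'))$ are independent uniformly random edges of $\{0,1\}^4$, so $b$ has the correct distribution. Applying \eqref{eq:pairs} to the $16$ numbers $f(uy_pv)$, we get $\E[q_0q_1] \ge -\frac1{15}$.

By \eqref{eq:triple}, these three estimates imply that
$$\Pr[q_0=q_1=q_+] \ge \frac14\left(1-\frac1{15}-\frac2{25}\right) = \frac{16}{75}.$$
Replacing $b$ with $\bar b$ gives the same bound for $\Pr[q_0=q_1=q_-]$. Moreover,
$$\mathbf{1}[q_0=q_1=q_+] + \mathbf{1}[q_0=q_1=q_-] \le 2\cdot\mathbf{1}[q_0=q_1=q_+=q_-] + \mathbf{1}[q_+ \ne q_-],$$
since equality holds when $q_+=q_-$, and the left side is at most $1$ otherwise. Taking expectations,
$$\beta_1 \ge \tfrac{16}{75} - \tfrac12\Pr[q_+ \ne q_-].$$

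There are only two colors, so if $q_+ \ne q_-$, then $f(ub\bar v)$ is equal to one of them. The probability that $f(ub\bar v)=f(ubv)$ is $\sigma_3$. The probability that $f(ub\bar v)=f(u\bar bv)$ is $\sigma_2$, as we see by replacing $v$ with $\bar v$. Hence $\Pr[q_+ \ne q_-] \le \sigma_2+\sigma_3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bowtie}]
Make the random choices above. Independently, select each of $B_1$, $B_2$ and $B_3$ with probability $\frac15$, and $B_4$ with probability $\frac25$. This distribution does not depend on $f$. By Lemmas~\ref{lem:end} and~\ref{lem:middle}, the selected bowtie is monochromatic with probability
\[
\frac{\beta_1+\beta_2+\beta_3+2\beta_4}{5} \ge \frac15\left(\frac{16}{75}-\frac1{75}\right) = \frac1{25}. \qedhere
\]
\end{proof}

\end{document}
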